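\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=32truemm,right=32truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\NL}{\mathfrak{N}}
\newcommand{\ls}[1]{\lvert #1 \rvert}
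\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[A short classification of rank $2$ weak Fano bundles]{A short proof of the classification of rank two weak Fano bundles on Fano threefolds of Picard rank one and odd index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukuoka, Hara and Ishikawa classified the rank two weak Fano bundles on the quadric threefold and on the Fano threefolds of Picard rank one and index one.
We give a shorter proof of both classifications, including the resolutions on the quadric and the existence statements.
The main tools are the families of lines and the tangent space of the Noether--Lefschetz locus.
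\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle $\mcE$ on a smooth projective variety $X$ is a \emph{Fano bundle} when $-K_{\P(\mcE)}$ is ample, and a \emph{weak Fano bundle}, following Langer \cite{Lan98}, when this divisor is nef and big.
Suppose that $\mcE$ has rank two and that $X$ is a Fano threefold of Picard rank one.
The Fano bundles are then known from \cite{MOS14}; see \cite{SSW91} for the quadric.
When the index of $X$ is even, the weak Fano bundles were determined by Yasutake, Ishikawa and Fukuoka--Hara--Ishikawa; see \cite{Yas12,FHI1,FHI2} and the references there.
The odd indices were settled by Fukuoka--Hara--Ishikawa in \cite{FHI3}, and Takahashi has since treated the quadric fourfold \cite{Tak26}.

This paper gives a shorter proof of the whole classification in \cite{FHI3}, that is, of Theorems~1.1 and~1.3 there.
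We do not revisit the further results of that paper on a moduli space and on embeddings into Grassmannians.

\subsection{Classification on $\Q^{3}$}

A twist does not change $\P(\mcE)$, so we may take $\mcE$ \emph{normalized}: $c_{1}(\mcE) \in \{-1,0\}$.
Write $\mcS$ for the spinor bundle with $c_{1}=-1$ on the smooth quadric threefold $\Q^{3}$.

\begin{thm}[{\cite[Theorem~1.1]{FHI3}}]\label{main-Q3}
The normalized weak Fano bundles $\mcE$ of rank two on $\Q^{3}$ are exactly the following.
\begin{enumerate}[label=(\roman*)]
\item $\mcO^{\oplus 2}$, $\mcO(-1) \oplus \mcO$, $\mcO(-1) \oplus \mcO(1)$ and $\mcO(-2) \oplus \mcO(1)$.
\item Pull-backs of null-correlation bundles under double covers $\Q^{3} \to \P^{3}$. They have a resolution
$0 \to \mcO(-2) \to \mcO(-1)^{\oplus 4} \to \mcO^{\oplus 5} \to \mcE(1) \to 0$.
\item The spinor bundle $\mcS$.
\item Restrictions of Cayley bundles under linear embeddings $\Q^{3} \hookrightarrow \Q^{5}$. They have a resolution
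$0 \to \mcO(-2) \to \mcO(-1)^{\oplus 5} \to \mcO^{\oplus 2} \oplus \mcS^{\oplus 2} \to \mcE(1) \to 0$.
\item Bundles with a resolution
$0 \to \mcO(-2)^{\oplus 2} \to \mcO(-1)^{\oplus 10} \to \mcS^{\oplus 5} \to \mcE(1) \to 0$.
\item Bundles with a resolution
$0 \to \mcO(-2)^{\oplus 2} \to \mcO(-1)^{\oplus 7} \to \mcO^{\oplus 7} \to \mcE(2) \to 0$.
\end{enumerate}
All six cases occur.
The Fano bundles in the list are the first three in (i) and those in (ii) and (iii).
\end{thm}

\subsection{Classification in index one}

A Fano threefold $X$ with $\Pic X=\Z K_{X}$ has \emph{genus} $g$ if $(-K_{X})^{3}=2g-2$.
We call it \emph{prime} if $-K_{X}$ is very ample.

\begin{thm}[{\cite[Theorem~1.3]{FHI3}}]\label{main-index1}
Let $X$ be a Fano threefold of genus $g$ with $\Pic X=\Z K_{X}$.
Any weak Fano bundle of rank two on $X$ is a twist of
\begin{enumerate}[label=(\roman*)]
\item $\mcO_{X}^{\oplus 2}$, or
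\item $\mcO_{X} \oplus \mcO_{X}(-K_{X})$, or
\item a globally generated bundle $\mcF$ with $c_{1}(\mcF)=c_{1}(X)$ for which $d=-K_{X}.c_{2}(\mcF)$ satisfies
\begin{equation}\label{eq-range}
\Big\lfloor \frac{g+3}{2} \Big\rfloor \leq d \leq g-2.
\end{equation}
\end{enumerate}
In case (iii), $X$ is prime and $g \geq 6$.
Conversely, on each prime Fano threefold $X$ of genus $g \geq 6$, each integer $d$ in the range \eqref{eq-range} equals $-K_{X}.c_{2}(\mcF)$ for some rank two weak Fano bundle $\mcF$ with $c_{1}(\mcF)=c_{1}(X)$.
\end{thm}

\subsection{Outline of the proof}

Our argument departs from \cite{FHI3} in three main places.

The first is the case $c_{1}(\mcE)=0$.
In \cite{FHI3} one deforms curves contracted by the anticanonical map of $\P(\mcE)$, and then shows that $X$ has no complete family of smooth conics.
This uses descriptions of the Hilbert schemes of conics on $\Q^{3}$ and in genus $10$ and $12$.
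We show that lines suffice.
In index one, $\mcE$ is trivial on every line, and a surface swept out by lines gives $c_{2}(\mcE)=0$.
On $\Q^{3}$ the spaces $H^{0}(\mcE|_{l})$ form a rank two bundle on the $\P^{3}$ of lines.
Its third Chern class vanishes, and this gives $c_{2}(\mcE) \in \{0,\pm 2\}$.

The second is the rest of Theorem~\ref{main-Q3}.
A single lemma produces all four resolutions.
The delicate vanishing $H^{0}(\mcE(1))=0$ in case (v) is obtained in \cite{FHI3} from the classification of weak Fano threefolds of Picard rank two and the Ravindra--Srinivas theorem.
Here it is a count of sections on one divisor.

The third is the existence statement in Theorem~\ref{main-index1}.
Like \cite{FHI3}, we start from the stable bundles of Ciliberto--Flamini--Knutsen \cite{CFK}, and the problem is to find a nef one.
Two sections of a general such bundle degenerate along a surface $S$ that is a smooth point of the Noether--Lefschetz locus in $\ls{-K_{X}}$.
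Any hyperplane through a curve of low degree on $S$ is a tangent vector to this locus.
If the bundle is not nef, these hyperplanes span all of $H^{0}(-K_{X})$, which is absurd.
This replaces the study of the blow-up of $X$ along a conic, the Noether--Lefschetz theorem for that blow-up, and the results of \cite{CFK} on how lines meet elliptic curves.

Several ideas are taken from earlier work.
From \cite{FHI3} we keep the numerical set-up on $\Q^{3}$ and the use of Kapranov's collection.
We also keep its use of Brill--Noether generality, a notion due to Mukai \cite{Muk02}, to bound $d$ and the degree of a curve on which nefness fails, and its use of the fact that the surfaces $S$ fill a divisor in $\ls{-K_{X}}$.
The inequality behind Lemma~\ref{lem-coh}~(2) is that of \cite[Lemma~4.1]{FHI2}.
Global generation is quoted in \cite{FHI3} from \cite[Theorem~1.7]{FHI1}. We reprove the case we need, by a ladder as in \cite{FHI1}.
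No result of \cite{FHI1,FHI2,FHI3} is assumed.

\subsection{Organization of this paper}

Sections~\ref{sec-lines} and~\ref{sec-NL} contain the preliminaries on lines and on hyperplane sections.
Theorem~\ref{main-Q3} is proved in Sections~\ref{sec-Q3num} and~\ref{sec-Q3res}, and Theorem~\ref{main-index1} in Sections~\ref{sec-even} and~\ref{sec-odd}.

\begin{NaC}
The ground field is $\C$.
\begin{itemize}
\item $X$ is a smooth Fano threefold with $\Pic X=\Z H$ and $-K_{X}=i_{X}H$, where $i_{X}>0$.
Pull-backs of $H$ are again written $H$.
We identify $c_{1}$ with its coefficient of $H$, and $c_{2}$ with the integer $H.c_{2}$.
\item For a rank two bundle $\mcE$ we write $\pi \colon Y=\P(\mcE)=\Proj\Sym\mcE \to X$, and we put
\[
\xi=-\tfrac{1}{2}K_{Y}, \qquad r=\tfrac{1}{2}(i_{X}-c_{1}(\mcE)).
\]
The tautological class of $\mcE(t)$ is then $\xi+(t-r)H$.
\item Let $s \neq 0$ be a section of a rank two bundle $\mcG$ that vanishes on no surface. This is automatic if $H^{0}(\mcG(-1))=0$.
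Its zero scheme $Z(s)$ is empty or a local complete intersection curve, of degree $c_{2}(\mcG)$, and
$0 \to \mcO \to \mcG \to \mcI_{Z(s)} \otimes \det\mcG \to 0$ is exact.
If $Z(s)$ is empty the sequence splits, since line bundles on $X$ have no $H^{1}$.
\item For $i_{X}=1$ we use the following classical facts \cite{IP99}.
The system $\ls{H}$ is base point free and $g \leq 12$.
If $g \geq 4$ then $X$ is prime, and if $g \geq 5$ then $X \subset \P^{g+1}$ is cut out by quadrics.
A prime Fano threefold contains a line \cite{Sho79}, and its very general hyperplane section has Picard group $\Z H$ \cite{Moi67}.
\item The bundle $\mcS$ is slope stable with $c_{2}=1$ and $\mcS^{\vee}=\mcS(1)$.
For a line $l \subset \Q^{3}$ there are exact sequences \cite{Ott88}
\begin{equation}\label{eq-spinor}
0 \to \mcS \to \mcO^{\oplus 4} \to \mcS(1) \to 0, \qquad 0 \to \mcO(-1) \to \mcS \to \mcI_{l} \to 0.
\end{equation}
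\item The null-correlation bundles are the stable rank two bundles on $\P^{3}$ with $(c_{1},c_{2})=(0,1)$ \cite[Chapter~II, \S4.3]{OSS80}.
For such a bundle $\mcN$, the twist $\mcN(1)$ is globally generated.
A Cayley bundle $\mcC$ on $\Q^{5}$ has rank two and Chern classes $-H$ and $H^{2}$, and $\mcC(2)$ is globally generated \cite{Ott90}.
\end{itemize}
\end{NaC}

\section{Weak Fano bundles and families of lines}\label{sec-lines}

\begin{lem}\label{lem-basic}
Let $\mcE$ be a weak Fano bundle of rank two on $X$.
\begin{enumerate}
\item $\mcE(t)$ is ample for $t>r$, and $H^{j}(\mcE(t))=0$ for $j \geq 2$ and $t>r-i_{X}$.
\item On a line $l$, each summand of $\mcE|_{l}$ has degree at least $-r$. The inequality is strict if $\mcE$ is Fano.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\xi$ is nef and $\pi$-ample, $\xi+\varepsilon H$ is ample for $\varepsilon>0$.
Le Potier's theorem \cite[Theorem~7.3.5]{Laz04} says that $H^{j}(\omega_{X} \otimes \mcG)=0$ for $\mcG$ ample of rank two and $j \geq 2$.
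This gives (1).
A summand $\mcO_{l}(a)$ defines a curve in $Y$ of $\xi$-degree $a+r$, which gives (2).
\end{proof}

\begin{prop}\label{prop-lines1}
If a rank two bundle $\mcE$ on a prime Fano threefold $X$ is trivial on every line, then $c_{2}(\mcE)=0$.
\end{prop}
\begin{proof}
There is a line $l \subset X$, and $\chi(N_{l/X})=-K_{X}.l=1$.
So the Hilbert scheme of lines contains a projective curve.
Over its normalization $B$ we get a $\P^{1}$-bundle $p \colon U \to B$ and a morphism $q \colon U \to X$ with $q_{*}[U]=mH$, $m>0$.
The bundle $q^{*}\mcE$ is trivial on the fibers of $p$, so it is pulled back from the curve $B$.
Hence $0=c_{2}(q^{*}\mcE)=m\,c_{2}(\mcE)$.
\end{proof}

\begin{prop}\label{prop-lines3}
Let $\mcE$ be a normalized rank two bundle on $\Q^{3}$ with $H^{1}(\mcE|_{l})=0$ for every line $l$.
Then $c_{2} \in \{0,\pm 2\}$ if $c_{1}=0$, and $c_{2} \in \{0,1\}$ if $c_{1}=-1$.
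\end{prop}
\begin{proof}
View $\Q^{3}$ as the variety of Lagrangian planes in a symplectic space $\C^{4}$, with tautological subbundle $\mcS$.
Its lines are parametrized by the points $[v] \in \P^{3}$: the line $l_{v}$ consists of the planes containing $v$.
Let $p$ and $q$ be the projections of the universal line to $\P^{3}$ and $\Q^{3}$, and put $\Phi=Rp_{*}q^{*}$.
Then
\[
\Phi(\mcO)=\mcO, \qquad \Phi(\mcO(-1))=0, \qquad \Phi(\mcS)=\mcO(-1), \qquad \Phi(\mcO(1))=\mcN(1),
\]
where $\mcN$ is the null-correlation bundle with fibers $v^{\perp}/\C v$.
Indeed, $\mcS|_{l_{v}}=\mcO \oplus \mcO(-1)$ has space of sections $\C v$, and the cone over $l_{v}$ in the Pl\"ucker embedding is $v \wedge v^{\perp}$.
If $h$ is the hyperplane class of $\P^{3}$, then $c(\mcN(1))=1+2h+2h^{2}$.

By hypothesis $\Phi(\mcE)$ is a vector bundle of rank $c_{1}+2$.
By Grothendieck--Riemann--Roch, $\ch\Phi(\mcE)$ depends linearly on $\ch\mcE$.
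For fixed $c_{1}$, the latter is an affine function of $c_{2}$.

Let $c_{1}=0$ and $m=c_{2}/2$.
As $\mcO(-1) \oplus \mcO(1)$ has $c_{2}=-2$, we have
$\ch\mcE=(1+m)\ch(\mcO^{\oplus 2})-m\ch(\mcO(-1) \oplus \mcO(1))$.
Thus $c(\Phi(\mcE))=(1+2h+2h^{2})^{-m}$.
The coefficient of $h^{3}$ is $\frac{4}{3}m(1-m^{2})$, and it vanishes because the rank is two.

Let $c_{1}=-1$.
Then $\ch\mcE=(1-c_{2})\ch(\mcO(-1) \oplus \mcO)+c_{2}\ch\mcS$, so $c(\Phi(\mcE))=(1-h)^{c_{2}}$.
The coefficient of $h^{2}$ is $\frac{1}{2}c_{2}(c_{2}-1)$, and it vanishes because the rank is one.
\end{proof}

\section{K3 sections and the Noether--Lefschetz locus}\label{sec-NL}

In this section $X \subset \P^{g+1}$ is a prime Fano threefold.

\subsection{Preliminaries on K3 surfaces}

On a K3 surface, a nonzero effective divisor $L$ has $h^{0}(L) \geq \chi(L)=\frac{1}{2}L^{2}+2$.
A class with $L^{2} \geq 0$ and positive degree against a nef divisor is effective.
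We recall two classical results.

\begin{thm}\label{thm-K3}
Let $S$ be a projective K3 surface.
\begin{enumerate}
\item \textup{(Saint-Donat \cite{SD74})} A nef divisor on $S$ is base point free unless it is linearly equivalent to $kE+R$, where $k \geq 2$, $E$ is a smooth elliptic curve, and $R$ is a $(-2)$-curve with $E.R=1$.
An ample divisor $h$ with $h^{2}=6$ embeds $S$ in $\P^{4}$ as the intersection of a quadric and a cubic, unless some class $E$ has $E^{2}=0$ and $h.E \in \{1,2\}$.
\item \textup{(Lazarsfeld \cite[Corollary~1.4]{Laz86})} If a smooth curve $C$ of genus $g$ generates $\Pic S$, then $h^{0}(A)\,h^{1}(A) \leq g$ for every line bundle $A$ on $C$.
\end{enumerate}
\end{thm}

\begin{defi}
A \emph{K3 section} of $X$ is a smooth K3 surface $S$ with a morphism onto a hyperplane section $S_{0} \subset X$ that is an isomorphism over the complement of a finite set.
A \emph{decomposition} on $S$ is a pair $(L,M)$ of nonzero effective classes with $L+M=H$, $L^{2} \geq 0$ and $M^{2} \geq 0$.
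\end{defi}

Part (1) below is the well-known Brill--Noether generality of $S$; compare \cite{Muk02} and \cite[Section~3.1]{FHI3}.

\begin{lem}\label{lem-dec}
Let $(L,M)$ be a decomposition on a K3 section $S$.
\begin{enumerate}
\item $\chi(L)\chi(M) \leq g$.
\item If $M$ is nef, then it is base point free.
\item Let $\Gamma$ be an irreducible curve with $M.\Gamma=-k<0$.
Then $\Gamma^{2}=-2$, and $(L+\Gamma,M-\Gamma)$ is a decomposition with
\[
\chi(L+\Gamma)=\chi(L)+H.\Gamma+k-1, \qquad \chi(M-\Gamma)=\chi(M)+k-1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We show that $h^{0}(A)\,h^{0}(H-A) \leq g$ whenever $A$ and $H-A$ are nonzero and effective.
A very general hyperplane section of $X$ cuts out a smooth curve $C$ on $S$, and $C$ generates the Picard group of that hyperplane section.
Since $A-H$ and $-A$ have no sections, $h^{0}(A) \leq h^{0}(A|_{C})$ and $h^{0}(H-A) \leq h^{0}(K_{C}-A|_{C})$.
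Now apply Theorem~\ref{thm-K3}~(2).

(2) Otherwise $M \sim kE+R$ as in Theorem~\ref{thm-K3}~(1), and $M^{2}=2k-2$.
The inequality above with $A=E$ gives $2(g+1-H.E) \leq g$, that is, $2H.E \geq g+2$.
Since $k \geq 2$, we reach the contradiction
\[
L^{2}=H^{2}-2H.M+M^{2} \leq (2g-2)-k(g+2)+(2k-2)=(2-k)g-4<0.
\]

(3) The curve $\Gamma$ is a fixed component of $\ls{M}$ with negative square, so $\Gamma^{2}=-2$.
Also $h^{0}(M-\Gamma)=h^{0}(M) \geq 2$, so $M-\Gamma$ is nonzero and effective.
The formulas follow from $L.\Gamma=H.\Gamma+k$, and they show that neither square decreases.
\end{proof}

\subsection{The tangent space of the Noether--Lefschetz locus}

Let $\NL \subset \ls{H} \simeq \P^{g+1}$ be the set of hyperplane sections that contain a curve of degree less than $2g-2$.
It is closed because Chow varieties are projective, and we give it the reduced structure.
A section with Picard group $\Z H$ is not in $\NL$, so $\NL \neq \ls{H}$.

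The next lemma is the key to the existence theorem.
Tangent spaces of Noether--Lefschetz loci are classically described by Hodge theory \cite[Chapter~5]{Voi03}, but we only need the pencils that lie in $\NL$.

\begin{lem}\label{lem-tangent}
Let $S \subset X$ be a smooth hyperplane section with a decomposition $(L,M)$ into base point free classes.
Suppose that $S$ contains a line or a smooth conic $\Gamma$ with $L.\Gamma \leq 1$ and $M.\Gamma \leq 1$.
Then $[S]$ is a singular point of $\NL$.
\end{lem}
\begin{proof}
Let $\sigma \in H^{0}(X,H)$ define $S$, and let $T \subset H^{0}(X,H)$ be the Zariski tangent space at $\sigma$ of the cone over $\NL$.
If $\tau \in H^{0}(X,H)$ vanishes on a curve in $S$ of degree less than $2g-2$, then the span of $\sigma$ and $\tau$ lies in that cone, so $\tau \in T$.

Let $\rho \colon H^{0}(X,H) \to H^{0}(\Gamma,H)$ be the restriction.
By the remark just made, $T$ contains $\Ker\rho$.
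For nonzero $\lambda \in H^{0}(S,L)$ and $\mu \in H^{0}(S,M)$, the product $\lambda\mu$ lifts to $X$, because $H^{1}(\mcO_{X})=0$.
The lift lies in $T$, since it vanishes on the divisor of $\lambda$ and $0<H.L<2g-2$.

A base point free linear system of degree at most one on $\Gamma \simeq \P^{1}$ is complete.
So $H^{0}(S,L)$ and $H^{0}(S,M)$ restrict onto $H^{0}(\Gamma,L)$ and $H^{0}(\Gamma,M)$, and the products $\lambda\mu$ span $H^{0}(\Gamma,H)$.
Thus $\rho(T)=H^{0}(\Gamma,H)$, and therefore $T=H^{0}(X,H)$.
As $\NL \neq \ls{H}$, the point $[S]$ is singular.
\end{proof}

\section{Numerical classification on $\Q^{3}$}\label{sec-Q3num}

Let $\mcE$ be a normalized rank two bundle on $\Q^{3}$, and let $l$ denote the class of a line.
Here $r=\frac{3}{2}$ if $c_{1}=0$ and $r=2$ if $c_{1}=-1$.
Put $e=c_{2}+\frac{1}{2}(9-c_{1}^{2})$.
The Grothendieck relation reads $\xi^{2}=3H\xi-e\,l$, and so
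\begin{equation}\label{eq-int3}
H^{2}\xi^{2}=6, \qquad l\,\xi^{2}=3, \qquad H\xi^{3}=18-e, \qquad \xi^{4}=54-6e.
\end{equation}
The Riemann--Roch formula is
\begin{equation}\label{eq-RR}
\chi(\mcE(t))=\chi(\mcO(t))+\chi(\mcO(t+c_{1}))-c_{2}\Big(t+\frac{3+c_{1}}{2}\Big).
\end{equation}

\begin{prop}\label{prop-num}
Suppose that $\mcE$ is weak Fano.
If $H^{0}(\mcE) \neq 0$, then $\mcE$ is one of the bundles in Theorem~\ref{main-Q3}~(i).
If $H^{0}(\mcE)=0$, then either $(c_{1},c_{2})=(0,2)$, or $c_{1}=-1$ and $1 \leq c_{2} \leq 4$.
\end{prop}
\begin{proof}
If $c_{1}=0$, then Lemma~\ref{lem-basic}~(2) and Proposition~\ref{prop-lines3} give $c_{2} \in \{0,\pm 2\}$.
If $c_{1}=-1$, then $\xi^{4}>0$ gives $c_{2} \leq 4$.
When $H^{0}(\mcE)=0$, Lemma~\ref{lem-basic}~(1) gives $\chi(\mcE) \leq 0$, and hence $c_{2}>0$ by \eqref{eq-RR}.

When $H^{0}(\mcE) \neq 0$, take the largest $t \geq 0$ for which $\mcE(-t)$ has a section $s \neq 0$, and put $k=t+r$.
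Then $\xi-kH$ is effective, and $Z(s)$ has degree $z=e-6k+2k^{2} \geq 0$.
Since $\xi$ is nef,
\[
0 \leq (\xi-kH)\xi H^{2}=6-2k, \qquad 0 \leq (\xi-kH)\xi^{3}=2(3-k)^{3}-(6-k)z.
\]
If $k \geq 2$, these give $z \leq \frac{1}{2}$.
Otherwise $k=\frac{3}{2}$ and $t=c_{1}=0$; then $z \leq \frac{3}{2}$ and $z=c_{2}$ is even.
So $z=0$ in both cases, and $\mcE \simeq \mcO(c_{1}-t) \oplus \mcO(t)$.
Finally $k \leq 3$ means $t \leq 1$.
\end{proof}

\section{Resolutions on $\Q^{3}$}\label{sec-Q3res}

\subsection{A common resolution}

By Kapranov \cite{Kap88}, $(\mcO(-2),\mcO(-1),\mcO,\mcS(1))$ is a full exceptional collection on $\Q^{3}$.
In particular $H^{*}(\mcS)=H^{*}(\mcS(-1))=0$.

\begin{lem}\label{lem-resol}
Let $\mcG$ be a rank two bundle on $\Q^{3}$ with $c_{1}(\mcG) \geq 0$.
Suppose that $H^{*}(\mcG)$ is concentrated in degree $0$, and that $H^{*}(\mcG(-1))$ and $H^{*}(\mcG \otimes \mcS)$ are concentrated in degree $1$.
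Put $m=\chi(\mcG)$, $a=-\chi(\mcG(-1))$, $c=-\chi(\mcG \otimes \mcS)$ and $b=m+2c+a-2$.
Then there is an exact sequence
\[
0 \to \mcO(-2)^{\oplus a} \to \mcO(-1)^{\oplus b} \to \mcO^{\oplus m} \oplus \mcS^{\oplus c} \to \mcG \to 0.
\]
\end{lem}
\begin{proof}
The first sequence in \eqref{eq-spinor} shows that its own class $\epsilon$ spans $\Ext^{*}(\mcS(1),\mcS)$.
Since $H^{1}(\mcG)=0$, it also shows that composition with $\epsilon$ maps $\Hom(\mcS,\mcG)$ onto $\Ext^{1}(\mcS(1),\mcG)=H^{1}(\mcG \otimes \mcS)$.
Lift a basis of this space, and add a basis of $H^{0}(\mcG)$.
We obtain a map $u \colon \mcO^{\oplus m} \oplus \mcS^{\oplus c} \to \mcG$ that induces isomorphisms on $\Ext^{*}(\mcO,-)$ and on $\Ext^{*}(\mcS(1),-)$.

Let $\mcK$ be the complex $u$, placed in degrees $0$ and $1$.
It lies in $\langle \mcO(-2),\mcO(-1) \rangle$, so there is an exact triangle
\[
A^{\bullet} \otimes \mcO(-2) \to B^{\bullet} \otimes \mcO(-1) \to \mcK \xrightarrow{+1}
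\]
with graded vector spaces $A^{\bullet}$ and $B^{\bullet}$.
Twisting by $\mcO(-1)$ gives $A^{j} \simeq H^{j+2}(\mcK(-1)) \simeq H^{j+1}(\mcG(-1))$, so $A^{\bullet}$ is $\C^{a}$ in degree $0$.
The cohomology sheaves of the triangle now yield
\[
0 \to \mcO(-2)^{\oplus a} \to B^{0} \otimes \mcO(-1) \to \Ker u \to 0, \qquad \Cok u \simeq B^{1} \otimes \mcO(-1).
\]
As $\Hom(\mcG,\mcO(-1))=H^{0}(\mcG(-1-c_{1}(\mcG)))=0$, the map $u$ is surjective.
Comparing ranks gives $\dim B^{0}=b$.
\end{proof}

\subsection{Cohomology of the stable bundles}

Until Section~\ref{subsec-proofQ3}, $\mcE$ is a normalized rank two weak Fano bundle with $H^{0}(\mcE)=0$.
Put $\mcG=\mcE(2)$ if $(c_{1},c_{2})=(-1,4)$, and $\mcG=\mcE(1)$ otherwise.
Let $\eta$ be the tautological class of $\mcG$, and put
\[
\nu=\xi^{2}.\,c_{2}\big(\pi^{*}\mcS \otimes \mcO(\eta)\big)=\xi^{2}(\eta^{2}-H\eta+l).
\]
By \eqref{eq-spinor}, $\chi(\mcG \otimes \mcS)=\chi(\mcG(-1))+\chi(\mcG)-c_{1}(\mcG)-2$.
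Together with \eqref{eq-int3} and \eqref{eq-RR} this gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
(c_{1},c_{2}) & (0,2) & (-1,1) & (-1,2) & (-1,3) & (-1,4) \\ \hline
\eta & \xi-\frac{1}{2}H & \xi-H & \xi-H & \xi-H & \xi \\
\chi(\mcG(-1)) & -1 & 0 & -1 & -2 & -2 \\
\chi(\mcG) & 5 & 4 & 2 & 0 & 7 \\
\chi(\mcG \otimes \mcS) & 0 & 1 & -2 & -5 & 0 \\
\nu & -\frac{1}{2} & 0 & -3 & -6 & -1
\end{array}
\]

\begin{lem}\label{lem-coh}
\leavevmode
\begin{enumerate}
\item $H^{0}(\mcG(-1))=0$, and $\mcG(-1)$, $\mcG$ and $\mcG \otimes \mcS$ have no cohomology in degrees $2$ and $3$.
\item If $(c_{1},c_{2})=(-1,1)$, then $\mcE \simeq \mcS$. Otherwise $H^{0}(\mcG \otimes \mcS)=0$.
\item If $(c_{1},c_{2})=(0,2)$ or $(-1,4)$, then $H^{1}(\mcG)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim needs proof only for $(-1,4)$, where $(\xi-H)\xi^{3}=-4$ shows that $\xi-H$ is not effective.
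Lemma~\ref{lem-basic} gives the claims for $\mcG(-1)$ and $\mcG$, and also $H^{1}(\mcG|_{l})=0$.
The claim for $\mcG \otimes \mcS$ follows from
\begin{equation}\label{eq-two}
0 \to \mcG \otimes \mcI_{l} \to \mcG \to \mcG|_{l} \to 0, \qquad
0 \to \mcG(-1) \to \mcG \otimes \mcS \to \mcG \otimes \mcI_{l} \to 0.
\end{equation}

(2) A nonzero section of $\mcG \otimes \mcS$ is a map $\phi \colon \mcS(1) \to \mcG$.
If its image had rank one, the double dual of the image would be a subsheaf $\mcO(k) \subset \mcG$, with $k \geq 1$ by the stability of $\mcS(1)$.
If $\phi$ vanished on a surface, the globally generated bundle $\mcS(1)$ would map nontrivially to $\mcG(-1)$.
Both contradict (1).

Now regard $\phi$ as a section of $\pi^{*}\mcS \otimes \mcO(\eta)$.
Over a point where $\phi$ has rank $2$, $1$ or $0$, its zero locus is empty, a point or the whole fiber.
So the zero locus has dimension at most two, and $\nu \geq 0$ because $\xi$ is nef.
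By the table, $(c_{1},c_{2})=(-1,1)$.
In that case $\phi$ does exist, since $\chi(\mcG \otimes \mcS)=1$, and $\det\phi$ is a nonzero constant.

(3) Here $\chi(\mcG \otimes \mcS)=0$, so $H^{1}(\mcG \otimes \mcS)=0$ by (1) and (2).
Then \eqref{eq-two} gives $H^{1}(\mcG \otimes \mcI_{l})=0$ and $H^{1}(\mcG)=0$.
\end{proof}

So for $\mcE \not\simeq \mcS$, Lemma~\ref{lem-resol} applies as soon as $H^{1}(\mcG)=0$.
By the table, it then gives the resolution in Theorem~\ref{main-Q3}~(ii), (iv), (v) or (vi), according as $(c_{1},c_{2})$ is $(0,2)$, $(-1,2)$, $(-1,3)$ or $(-1,4)$.
The case $(-1,4)$ is therefore finished.

\subsection{When $(c_{1},c_{2})=(0,2)$}

We have the resolution, and it remains to identify $\mcE$.
As $\mcG$ is locally free, the map $\mcO(-2) \to \mcO(-1)^{\oplus 4}$ consists of four linear forms without a common zero on $\Q^{3}$.
They define a double cover $f \colon \Q^{3} \to \P^{3}$, and the cokernel of the map is $f^{*}(T_{\P^{3}}(-2))$.
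Since $f_{*}\mcO=\mcO \oplus \mcO(-1)$ and $H^{0}(\Omega_{\P^{3}}(1))=0$, every map $f^{*}(T_{\P^{3}}(-2)) \to \mcO^{\oplus 5}$ comes from $\P^{3}$.
Hence $\mcE=f^{*}\mcN$ for a rank two bundle $\mcN$.
It has Chern classes $(0,1)$ and no sections, so it is a null-correlation bundle.

\subsection{When $(c_{1},c_{2})=(-1,2)$}

The description below is due to Ottaviani--Szurek \cite[Section~4]{OS94}; we include a direct proof.

Since $h^{0}(\mcG) \geq \chi(\mcG)=2$, we can choose independent sections $s,t$.
As $Z(s)$ has codimension two, $s \wedge t \neq 0$.
So $\Sigma=Z(s \wedge t)$ is a hyperplane section, that is, a smooth quadric surface or a quadric cone.
The zero scheme $Z$ of a nonzero section in $\langle s,t \rangle$ is a Weil divisor of degree two on $\Sigma$.
It is not a plane section, because $\chi(\mcO_{Z})=1-\chi(\mcE)=2$.
On the cone every effective divisor of degree two is a plane section.
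Hence $\Sigma$ is smooth and $Z$ has type $(2,0)$.
Smoothness of $\Sigma$ also shows that $s$ and $t$ have no common zero.
So the curves $Z$ form a base point free pencil, and a general one is a pair of skew lines $l_{1} \sqcup l_{2}$.
Such a pair lies in just one hyperplane.
Thus $h^{0}(\mcG)=2$ and $H^{1}(\mcG)=0$, which gives the resolution.

Choose coordinates with $\Q^{3}=\{x_{0}y_{0}+x_{1}y_{1}=z^{2}\}$, $l_{1}=\{y_{0}=y_{1}=z=0\}$ and $l_{2}=\{x_{0}=x_{1}=z=0\}$.
The bundle $\mcG$ is determined by a class, up to scalar, in
\[
\Ext^{1}(\mcI_{Z}(1),\mcO) \simeq H^{0}(\omega_{Z}(2))=\C\,(x_{0}dx_{1}-x_{1}dx_{0}) \oplus \C\,(y_{0}dy_{1}-y_{1}dy_{0}).
\]
Both components are nonzero, because $\mcG$ is locally free.
The automorphism $(x,y,z) \mapsto (\lambda x,\lambda^{-1}y,z)$ multiplies their ratio by $\lambda^{4}$.
So any two weak Fano bundles with Chern classes $(-1,2)$ differ by an automorphism of $\Q^{3}$.
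The restriction of a Cayley bundle $\mcC$ has these Chern classes, and it is weak Fano since $\mcC(2)$ is globally generated and $\xi^{4}=18$.
Hence $\mcE$ is the restriction of $\mcC$ under some linear embedding.

\subsection{When $(c_{1},c_{2})=(-1,3)$}

Since $\chi(\mcG)=0$, it is enough to show that $H^{0}(\mcG)=0$.
We use Fujita's inequality $h^{0}(V,A) \leq A^{n}+n$, valid for a nef and big line bundle $A$ on an integral projective variety $V$ of dimension $n$ \cite[Theorem~1.1]{Fuj89}.
A nonzero section of $\mcG$ vanishes on no surface, so it defines an integral divisor $D \in \ls{\xi-H}$ on $Y$.
By \eqref{eq-int3}, $\xi^{3}D=12-11=1$, and hence $h^{0}(D,\xi) \leq 4$.
On the other hand,
\[
h^{0}(D,\xi) \geq h^{0}(Y,\xi)-h^{0}(Y,H) \geq \chi(\mcE(2))-5=5.
\]
This is a contradiction.

\subsection{Proof of Theorem~\ref{main-Q3}}\label{subsec-proofQ3}

We have shown that every normalized weak Fano bundle is in the list and has the stated resolution.

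Conversely, $\mcO(a) \oplus \mcO(b)$ is Fano when $\lvert a-b \rvert<3$, and weak Fano but not Fano when $\lvert a-b \rvert=3$.
In (ii) and (iii), $\mcE(1)$ is globally generated and $r>1$, so $\xi$ is ample.
In (iv), (v) and (vi) we have $c_{1}=-1$ and $c_{2}=2,3,4$ respectively, and $\mcE(2)$ is globally generated.
Thus $\xi$ is nef with $\xi^{4}=30-6c_{2}>0$, and $\mcE$ is weak Fano.
If it were Fano, Lemma~\ref{lem-basic}~(2) would give $H^{1}(\mcE|_{l})=0$ for all lines, contrary to Proposition~\ref{prop-lines3}.

It remains to give examples of (v) and (vi).
They are known from \cite{BHM14,ACM17}; we obtain them by the Lazarsfeld--Mukai construction \cite{Laz86,Muk02}.
Fix $e \in \{7,8\}$.
Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Corollary~2.9]{Mor84}.
So there is a K3 surface $S$ with $\Pic S=\Z h \oplus \Z C$ and
\[
(ah+bC)^{2}=2a(3a+eb).
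\]
This form does not represent $-2$, because $e \nmid 4$.
After changing the signs of $h$ and $C$ if necessary, $h$ is therefore ample, and the classes $C$ and $3h-C$ are nef and base point free by Theorem~\ref{thm-K3}~(1).
The isotropic classes are the multiples of $C$ and of $eh-3C$, so their degrees are divisible by $e$.
Hence $h$ embeds $S$ as the intersection of a quadric and a cubic in $\P^{4}$.
A singular quadric contains a plane, which would give an irreducible curve on $S$ of degree at most $3$ and square $-2$ or $0$.
So the quadric is $\Q^{3}$.

Since $C^{2}=0$, two sections generate $\mcO_{S}(C)$.
The kernel of $\mcO_{\Q^{3}}^{\oplus 2} \twoheadrightarrow \mcO_{S}(C)$ is locally free, and its dual $\mcF$ fits into
\[
0 \to \mcO_{\Q^{3}}^{\oplus 2} \to \mcF \to \mcO_{S}(3h-C) \to 0.
\]
As $H^{1}(\mcO_{\Q^{3}})=0$, the bundle $\mcF$ is globally generated, with $c_{1}(\mcF)=3$ and $\chi(\mcF)=31-3e$.
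By \eqref{eq-RR}, $\mcE=\mcF(-2)$ has $(c_{1},c_{2})=(-1,e-4)$.
It is weak Fano because $\xi^{4}=54-6e>0$, so it belongs to (v) for $e=7$ and to (vi) for $e=8$.
\qed

\section{Classification in index one: $c_{1}$ is even}\label{sec-even}

From now on $i_{X}=1$ and $H^{3}=2g-2$.

\begin{thm}\label{thm-even}
A weak Fano bundle $\mcE$ of rank two on $X$ with $c_{1}=0$ is trivial.
\end{thm}
\begin{proof}
We first show that $c_{2} \leq 0$.
Here $r=\frac{1}{2}$.
If $X$ is prime, then $\mcE$ is trivial on every line by Lemma~\ref{lem-basic}~(2), and Proposition~\ref{prop-lines1} applies.
If $X$ is not prime, then $g \leq 3$, and the claim follows from $0<\xi^{4}=g-1-2c_{2}$.

By Lemma~\ref{lem-basic}~(1) and Riemann--Roch, $h^{0}(\mcE) \geq \chi(\mcE)=2-\frac{1}{2}c_{2}>0$.
Also $H^{0}(\mcE(-1))=0$, since $\mcE(-1)$ is dual to the ample bundle $\mcE(1)$.
The zero scheme of a nonzero section thus has degree $c_{2} \leq 0$.
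It is empty, and $\mcE \simeq \mcO_{X}^{\oplus 2}$.
\end{proof}

\section{Classification in index one: $c_{1}$ is odd}\label{sec-odd}

\subsection{Numerical preparation}\label{subsec-prep}

Let $\mcF$ be any rank two bundle on $X$ with $c_{1}(\mcF)=H$ and $c_{2}(\mcF)=d$.
Then $\xi$ is its tautological class, and
\begin{equation}\label{eq-int1}
H^{2}\xi^{2}=2g-2, \qquad H\xi^{3}=2g-2-d, \qquad \xi^{4}=2g-2-2d.
\end{equation}
For $s,t \in H^{0}(X,\mcF)=H^{0}(Y,\xi)$, put
\[
S'=\{s=t=0\} \subset Y, \qquad S_{0}=Z(s \wedge t) \subset X, \qquad B=Z(s) \cap Z(t) \subset X.
\]
The projection $S' \to S_{0}$ is an isomorphism over $S_{0} \setminus B$, and $S'$ contains $\pi^{-1}(B)$.

Suppose that $0<d \leq g-2$, that $S'$ is an integral surface, and that there is a birational morphism $S \to S'$ from a smooth K3 surface.
Then $S_{0}$ is a hyperplane section and $B$ is finite, so $S$ is a K3 section of $X$.
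Put $M=\xi|_{S}$ and $L=H-M$.
By \eqref{eq-int1}, $L^{2}=0$, $H.L=d>0$, $M^{2}>0$ and $H.M>0$.
So $(L,M)$ is a decomposition, with
\begin{equation}\label{eq-LM}
\chi(L)=2, \qquad \chi(M)=g+1-d \geq 3.
\end{equation}

When $\mcF$ is weak Fano, such a surface is supplied by the following theorem.

\begin{thm}[{Ambro \cite[Main Theorem]{Amb99}}]\label{thm-ladder}
Let $V$ be a projective klt variety of dimension $n$, and let $A$ be a nef and big Cartier divisor with $-K_{V} \equiv mA$ and $m>\max\{0,n-3\}$.
Then $\ls{A}$ is non-empty, and its general member is an irreducible normal klt variety.
\end{thm}

\begin{prop}\label{prop-odd}
If $\mcF$ is weak Fano and $\mcF \not\simeq \mcO_{X} \oplus \mcO_{X}(H)$, then $X$ is prime of genus $g \geq 6$, the integer $d$ satisfies \eqref{eq-range}, and $\mcF$ is globally generated.
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm-ladder} to $(Y,\xi)$, and then to $(D,\xi|_{D})$ for a general $D \in \ls{\xi}$.
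By Kawamata--Viehweg vanishing, $H^{1}(\mcO_{Y})=H^{1}(\mcO_{D})=0$, so sections of $\xi$ lift at both steps.
We obtain $s,t$ such that $D=\{s=0\}$ and $S'$ are integral and klt, and $H^{0}(Y,\xi) \to H^{0}(S',\xi)$ is surjective.
By adjunction $K_{S'} \sim 0$, and $H^{1}(\mcO_{S'})=0$ because $H^{1}(\mcO_{D})=H^{2}(\omega_{D})=0$.
So $S'$ has Du Val singularities, and its minimal resolution $S$ is a K3 surface.

As $D$ is integral, $s$ vanishes on no surface of $X$.
By assumption $Z(s)$ is not empty, so it is a curve of degree $d>0$.
Its dualizing sheaf is trivial by adjunction.
Since $H$ is ample and base point free, a curve of degree one would be $\P^{1}$, and so $d \geq 2$.
From $\xi^{4}>0$ we get $d \leq g-2$.
Thus $g \geq 4$ and $X$ is prime.

Now Lemma~\ref{lem-dec}~(1) and \eqref{eq-LM} give $2(g+1-d) \leq g$.
This is the lower bound in \eqref{eq-range}, and with $d \leq g-2$ it forces $g \geq 6$.
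By Lemma~\ref{lem-dec}~(2), $M$ is base point free, and hence so is $\xi|_{S'}$.
The base locus of $\ls{\xi}$ lies in $S'$ and sections lift from $S'$, so it is empty.
That is, $\mcF$ is globally generated.
\end{proof}

\subsection{Existence on every prime Fano threefold}

We need the following supply of stable bundles; see also \cite{BF11} for earlier existence results.
It says nothing about nefness.

\begin{thm}[{\cite[Theorem~1.2 and Proposition~3.8~(i)]{CFK}}]\label{thm-CFK}
Let $X$ be a prime Fano threefold and $\lfloor \frac{g+3}{2} \rfloor \leq d \leq g+1$.
There are rank two bundles $\mcF$ on $X$ with $c_{1}(\mcF)=H$, $c_{2}(\mcF)=d$ and $H^{0}(\mcF(-1))=0$.
As $\mcF$ runs over these bundles and $s,t$ over independent sections of $\mcF$, the surfaces $Z(s \wedge t)$ fill a locus of dimension $g$ in $\ls{H}$.
\end{thm}

\begin{thm}\label{thm-exist}
Let $X$ be a prime Fano threefold of genus $g \geq 6$, and let $d$ satisfy \eqref{eq-range}.
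Then some bundle $\mcF$ as in Theorem~\ref{thm-CFK} is weak Fano.
\end{thm}
\begin{proof}
By \eqref{eq-int1} we have $\xi^{4}>0$, so it suffices to find $\mcF$ with $\xi$ nef.
There are three steps.

\emph{Step 1. Choice of $\mcF$ and of a K3 section.}
Each surface $Z(s \wedge t)$ contains the curve $Z(s)$ of degree $d<2g-2$, so it belongs to $\NL$.
Hence these surfaces fill a dense open subset of a $g$-dimensional component $\NL'$ of $\NL$.
Choose $(\mcF,s,t)$ so that $S_{0}=Z(s \wedge t)$ is general in $\NL'$.
Then $[S_{0}]$ is a smooth point of $\NL$.
If $\NL'$ is not the dual variety of $X$, then $S_{0}$ is a smooth surface.
If it is, then $S_{0}$ has a single singular point $x$, which is an ordinary double point \cite[Section~2.1]{Voi03}.
In either case the minimal resolution $S$ of $S_{0}$ is a K3 surface.

We check the assumptions of Section~\ref{subsec-prep}.
The set $B$ lies in the singular locus of $S_{0}$.
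If $B$ is empty, then $S' \simeq S_{0}$.
If $B=\{x\}$, then $S'$ is the union of $S_{0} \setminus \{x\}$ and a curve; being cut out by two equations in $Y$, it is an integral surface.
Near $x$, write $(s,t)$ as a $2 \times 2$ matrix.
Its entries generate the maximal ideal of $x$, because the quadratic part of its determinant is nondegenerate.
Pull the matrix back to $S$, the blow-up of $x$, and divide by a local equation of the exceptional curve.
The result has rank one everywhere, and its cokernel is a line bundle quotient of $\mcF|_{S}$.
This gives the birational morphism $S \to S'$.
So we have a decomposition $(L,M)$ satisfying \eqref{eq-LM}.

\emph{Step 2. A negative curve is a line or a conic, and forces $S_{0}$ to be smooth.}
Suppose that $\xi$ is negative on an irreducible curve.
This curve lies in every member of $\ls{\xi}$, hence in $S'$, and it is not a fiber of $\pi$.
So there is an irreducible curve $\Gamma \subset S$ with $M.\Gamma=-k<0$ and $H.\Gamma>0$.
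By Lemma~\ref{lem-dec}~(3) and (1),
\begin{equation}\label{eq-twelve}
(1+k+H.\Gamma)(2+k) \leq \chi(L+\Gamma)\,\chi(M-\Gamma) \leq g \leq 12.
\end{equation}
Hence $k=1$ and $H.\Gamma \leq 2$.
The image of $\Gamma$ in $X$, which we still call $\Gamma$, is a line or a smooth conic.

The threefold $X$ is cut out by quadrics and contains no plane.
So $\Gamma$ is the scheme-theoretic intersection of $X$ with its linear span, and $\mcI_{\Gamma}(H)$ is globally generated.
A general member of $\ls{\mcI_{\Gamma}(H)}$ is smooth off $\Gamma$ by Bertini's theorem.
It is smooth along $\Gamma$ as well, since a general section of the globally generated rank two bundle $N_{\Gamma/X}^{\vee}(H)$ on a curve has no zero.
The linear system $\ls{\mcI_{\Gamma}(H)}$ lies in $\NL$ and contains the smooth point $[S_{0}]$, so it lies in $\NL'$.
Thus $\NL'$ is not the dual variety, and $S=S_{0}$ is smooth.

\emph{Step 3. The contradiction.}
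Start from the decomposition $(L+\Gamma,M-\Gamma)$.
As long as one of the two classes is negative on some curve, move that curve to the other class by Lemma~\ref{lem-dec}~(3).
Since $H$ is now ample on $S$, each move strictly increases the product of the two Euler characteristics.
This product is at most $g$, so we end with a decomposition $(L',M')$ into nef classes.
Both are base point free by Lemma~\ref{lem-dec}~(2).

If $\Gamma$ is a line, then $L'.\Gamma$ and $M'.\Gamma$ are non-negative with sum $1$.
If $\Gamma$ is a conic, then equality holds throughout \eqref{eq-twelve}, so no move was possible.
In that case $(L',M')=(L+\Gamma,M-\Gamma)$ and $L'.\Gamma=M'.\Gamma=1$.
Either way, Lemma~\ref{lem-tangent} shows that $[S_{0}]$ is a singular point of $\NL$, contrary to Step~1.
Therefore $\xi$ is nef.
\end{proof}

\subsection{Proof of Theorem~\ref{main-index1}}

After a twist, the first Chern class is $0$ or $H$.
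In the first case Theorem~\ref{thm-even} gives (i).
In the second, Proposition~\ref{prop-odd} gives (ii) or (iii), together with the restrictions on $X$.
The existence statement is Theorem~\ref{thm-exist}.
\qed

\begin{thebibliography}{99}

\bibitem{Amb99}
F.~Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. (New York) \textbf{94} (1999), 1126--1135; arXiv:alg-geom/9710005.

\bibitem{ACM17}
M.~Arap, J.~Cutrone, and N.~Marshburn, \emph{On the existence of certain weak Fano threefolds of Picard number two}, Math. Scand. \textbf{120} (2017), 68--86.

\bibitem{BHM14}
E.~Ballico, S.~Huh, and F.~Malaspina, \emph{Globally generated vector bundles of rank 2 on a smooth quadric threefold}, J. Pure Appl. Algebra \textbf{218} (2014), 197--207.

\bibitem{BF11}
M.~C. Brambilla and D.~Faenzi, \emph{Moduli spaces of rank-2 ACM bundles on prime Fano threefolds}, Michigan Math. J. \textbf{60} (2011), 113--148.

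\bibitem{CFK}
C.~Ciliberto, F.~Flamini, and A.~L. Knutsen, \emph{Elliptic curves, ACM bundles and Ulrich bundles on prime Fano threefolds}, Collect. Math. \textbf{75} (2024); numbering as in arXiv:2206.09986.

\bibitem{Fuj89}
T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989), 105--123.

\bibitem{FHI1}
T.~Fukuoka, W.~Hara, and D.~Ishikawa, \emph{Classification of rank two weak Fano bundles on del Pezzo threefolds of degree four}, arXiv:2004.03318.

\bibitem{FHI2}
T.~Fukuoka, W.~Hara, and D.~Ishikawa, \emph{Rank two weak Fano bundles on del Pezzo threefolds of degree five}, arXiv:2105.10768.

\bibitem{FHI3}
T.~Fukuoka, W.~Hara, and D.~Ishikawa, \emph{Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.

\bibitem{IP99}
V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

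\bibitem{Kap88}
M.~M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem{Lan98}
A.~Langer, \emph{Fano 4-folds with scroll structure}, Nagoya Math. J. \textbf{150} (1998), 135--176.

\bibitem{Laz86}
R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Moi67}
B.~G. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 225--268.

\bibitem{Mor84}
D.~R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem{Muk02}
S.~Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions \textbf{15} (2002), 125--150.

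\bibitem{MOS14}
R.~Mu\~{n}oz, G.~Occhetta, and L.~E. Sol\'{a}~Conde, \emph{A classification theorem on Fano bundles}, Ann. Inst. Fourier \textbf{64} (2014), 341--373.

\bibitem{OSS80}
C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{Ott88}
G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. \textbf{307} (1988), 301--316.

\bibitem{Ott90}
G.~Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\bibitem{OS94}
G.~Ottaviani and M.~Szurek, \emph{On moduli of stable 2-bundles with small Chern classes on $Q_{3}$}, Ann. Mat. Pura Appl. (4) \textbf{167} (1994), 191--241.

\bibitem{SD74}
B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{Sho79}
V.~V. Shokurov, \emph{The existence of a line on Fano varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 922--964.

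\bibitem{SSW91}
I.~Sols, M.~Szurek, and J.~A. Wi\'{s}niewski, \emph{Rank-2 Fano bundles over a smooth quadric $Q_{3}$}, Pacific J. Math. \textbf{148} (1991), 153--159.

\bibitem{Tak26}
Y.~Takahashi, \emph{Rank-two weak Fano bundles on a four-dimensional quadric hypersurface $Q^{4}$}, arXiv:2608.13916.

\bibitem{Voi03}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Yas12}
K.~Yasutake, \emph{On the classification of rank 2 almost Fano bundles on projective space}, Adv. Geom. \textbf{12} (2012), 353--363.

\end{thebibliography}

\end{document}
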